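\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{An Elementary Proof of the Characterization of Useless Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A predicate $P$ is useless if the promise that an instance of Max-$P$
is almost satisfiable does not help an efficient algorithm to beat a
random assignment, whatever objective we put in place of $P$.  Austrin
and H{\aa}stad proved, under the Unique Games Conjecture, that this
happens exactly when the strings accepted by $P$ support a pairwise
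independent distribution.  One direction of their proof rests on the
invariance principle and the other on rounding a semidefinite program.

We give a short, self-contained proof that uses neither.  In the
hardness direction, one application of the Cauchy--Schwarz inequality
does the work of hypercontractivity.  In the algorithmic direction, a
deterministic walk inside the cube, guided by Gaussian elimination,
replaces both the semidefinite program and its rounding.
\end{abstract}

\section{Introduction}

An instance of Max-$P$, for a predicate
$P:\{-1,1\}^k\rightarrow\{0,1\}$, is a list of $k$-tuples of literals,
and we would like an assignment under which $P$ accepts many of the
tuples.  For many predicates it is NP-hard to do noticeably better than
a random assignment, even when almost all tuples can be satisfied
\cite{Has01}.  Austrin and H{\aa}stad \cite{AH12} asked if the promise
of near satisfiability might still be good for some other objective
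$Q$.  Write $Q_I(y)$ for the average of $Q$ over the $k$-bit strings
that an assignment $y$ gives to the tuples of an instance $I$, and
write $E_Q$ for the average of $Q$ over $\{-1,1\}^k$.

\begin{defn}[\cite{AH12}]
We call $P$ \emph{useful} for $Q:\{-1,1\}^k\rightarrow\R$ if, for some
$\epsilon>0$, a polynomial time algorithm finds an assignment $y$ with
$Q_I(y)\ge E_Q+\epsilon$ whenever $\max_y P_I(y)\ge 1-\epsilon$.  We
call $P$ \emph{useless} if there is no $Q$ for which it is useful.
\end{defn}

As in \cite{AH12}, the assumption $\mathrm{P}\ne\mathrm{NP}$ is part of
any claim of uselessness.  The main theorem of that paper, which we
reprove in full, is the following characterization under Khot's Unique
Games Conjecture (UGC) \cite{Kho02}.

\begin{theorem}[\cite{AH12}]\label{thm:main}
Assume the UGC.  Then $P$ is useless if and only if $P^{-1}(1)$
supports a pairwise independent distribution.
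\end{theorem}

A proof of the UGC has recently been announced \cite{Ope26}.  It would
remove the hypothesis from the theorem, but we make no use of it.
Beyond the hypothesis, we need only Parseval's identity, Taylor's
formula, basic convexity, and Gaussian elimination.

\paragraph{Hardness without hypercontractivity}
The ``if'' direction is obtained in \cite{AH12} from the reduction of
Austrin and Mossel \cite{AM09}.  Its analysis needs to know that
functions of low influence behave almost independently on pairwise
independent inputs.  This is a theorem of Mossel \cite{Mos10}, who
extends the invariance principle of \cite{MOO10}.  The functions are
smoothed and truncated to low degree, the inputs are replaced by
Gaussians one at a time in the manner of Lindeberg, and the errors are
bounded by hypercontractivity.  Chan \cite{Cha16} proves a statement of
this kind without passing through Gaussians, but still with
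hypercontractivity.

In such arguments the terms of order one and two cancel, and
hypercontractivity is there to bound terms of order three by $L^2$
norms.  Our observation is that pairwise independence does this job as
well.  If $A$ and $B$ are independent and $C$ is arbitrary, then
\begin{equation}\label{eq:three}
\E|ABC|\;\le\;\|AB\|_2\,\|C\|_2\;=\;\|A\|_2\,\|B\|_2\,\|C\|_2 .
\end{equation}
Applied to martingale differences, this gives the required statement
(Lemma~\ref{lem:key}) in a few lines, for all bounded functions and all
pairwise independent distributions.

The closest earlier bounds that we know of are two.  Samorodnitsky and
Trevisan \cite{ST09} prove a bound of the same shape as
Lemma~\ref{lem:key} for the particular distribution that defines the
Gowers inner product.  Austrin and Mossel \cite{AM13} treat every
pairwise independent distribution by induction on the coordinates, but
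their constant is exponential in the degree of the functions.  Exposing
the coordinates as a martingale and summing third order errors is also
the plan of De, Mossel and Neeman \cite{DMN16} for the Majority is
Stablest theorem, where the sum is controlled by hypercontractivity.
The reduction around the lemma is the standard one
\cite{BGS98,Has01,KKMO07,AM09}, and we include its complete analysis.

\paragraph{Usefulness without semidefinite programming}
For the ``only if'' direction we choose the same quadratic objective as
\cite{AH12}, through a separating hyperplane as in \cite{AH11}.  It
remains to find a Boolean point at which a normalized quadratic form is
bounded away from zero, given that its maximum is at least $\gamma$.
In \cite{AH12} this is done by solving a semidefinite program and
rounding with truncated Gaussian projections, a method with which
Charikar and Wirth \cite{CW04} reach the value
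$\Omega(\gamma/\log(1/\gamma))$.  Trevisan \cite{Tre12} reaches
$e^{-O(1/\gamma)}$ by recursively rounding eigenvectors.

We reach $\gamma^2/8$ by subtracting a small diagonal penalty from the
form and walking, from the origin, along any line on which the result
is convex (Lemma~\ref{lem:walk}).  Comparing the form with a
degree-weighted sum of squares is taken from \cite{Tre12}.  Moving
until a coordinate hits the boundary, and then freezing it, goes back
to Beck and Fiala \cite{BF81}, and choosing the endpoint by convexity
is familiar from pipage rounding \cite{AS04}.

\section{Preliminaries}\label{sec:prelim}

We keep the conventions of \cite{AH12}.  Instances are unweighted
lists, negated variables are allowed, and the $k$ literals of a tuple
are on $k$ different variables.  Negation is multiplication by $-1$.
All our algorithms and reductions are deterministic.

\begin{defn}
A distribution $\mu$ on $\{-1,1\}^k$ is \emph{pairwise independent} if
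$\E_\mu[x_i]=0$ for all $i$ and $\E_\mu[x_ix_j]=0$ for all $i\ne j$.
Equivalently, each coordinate and each pair of coordinates is uniformly
distributed.
\end{defn}

A \emph{unique game} with $L$ labels consists of a bipartite graph with
sides $U$ and $V$, a probability distribution on its edges given by
rational weights, and a permutation $\pi_e$ of $[L]$ for each edge $e$.
A labeling $\ell:U\cup V\rightarrow[L]$ satisfies the edge $e=(u,v)$ if
$\ell(v)=\pi_e(\ell(u))$.  The \emph{value} of the game is the maximum,
over labelings, of the probability that a random edge is satisfied.
The UGC states that for every $\delta>0$ there is an $L$ for which it
is NP-hard to tell games of value at least $1-\delta$ from games of
value at most $\delta$.

\section{The Usefulness Result}\label{sec:useful}

We begin with the algorithm for quadratic forms.

\begin{lemma}\label{lem:walk}
Fix a rational $\gamma>0$.  Let $F(y)=\sum_{a<b}w_{ab}y_ay_b$ be a form
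in $N$ variables with rational coefficients and
$\sum_{a<b}|w_{ab}|\le1$.  If $F(y^*)\ge\gamma$ for some
$y^*\in\{-1,1\}^N$, then we can find in polynomial time a
$y\in\{-1,1\}^N$ with $F(y)\ge\gamma^2/8$.
\end{lemma}

\begin{proof}
Let $d_a$ be the sum of the absolute values of the coefficients that
involve $y_a$, so that $\sum_a d_a\le2$, and put
\[
G(y)=F(y)-\frac{\gamma}{4}\sum_a d_ay_a^2 .
\]
We maintain a point $y\in[-1,1]^N$ with $G(y)\ge0$, starting from
$y=0$.  Coordinate $a$ is \emph{frozen} if $|y_a|=1$.  Repeat the
following.
\begin{enumerate}
\item Find a vector $z\ne0$ that vanishes on the frozen coordinates and
has $G(z)\ge0$.  If there is none, stop.
\item The line $\{y+tz : t\in\R\}$ meets $[-1,1]^N$ in a segment.  Move
$y$ to an endpoint of this segment at which $G$ is largest.
\end{enumerate}
The function $t\mapsto G(y+tz)$ is convex, since its coefficient of
$t^2$ is $G(z)$.  Hence no move decreases $G$.  Each move freezes a new
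coordinate, so there are at most $N$ moves.

When the walk stops, let $\beta$ be the sum of $d_a$ over the frozen
coordinates, and let $z$ be $y^*$ with these coordinates set to zero.
The stopping rule gives $G(z)\le0$, while $F(z)\ge F(y^*)-\beta$.  Thus
\[
0\;\ge\;G(z)\;\ge\;\gamma-\beta-\frac{\gamma}{2},
\]
that is, $\beta\ge\gamma/2$.  Since $G(y)\ge0$, we get
\[
F(y)\;\ge\;\frac{\gamma}{4}\sum_a d_ay_a^2\;\ge\;\frac{\gamma\beta}{4}
\;\ge\;\frac{\gamma^2}{8}.
\]
Finally, $F$ is affine in each coordinate, so we can push the remaining
coordinates to $\pm1$, one at a time, without decreasing it.

As for the running time, Step 1 is Gaussian elimination on the form $G$
restricted to the unfrozen coordinates.  We complete squares as long as
the pivots are negative.  If all of them are, no $z$ exists, and
otherwise the first non-negative pivot is the value of $G$ at an
explicit $z\ne0$.  This $z$ depends only on $G$ and the frozen set, and
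can be scaled to have integer entries of polynomial length.  A move
multiplies the common denominator of $y$ by one entry of $z$, so all
numbers keep polynomial length.
\end{proof}

\begin{theorem}\label{thm:useful}
If $P^{-1}(1)$ supports no pairwise independent distribution, then $P$
is useful for some quadratic polynomial $Q$.
\end{theorem}

\begin{proof}
We may assume that $P$ accepts some string, as otherwise no instance
meets the promise.  Set $x_0=1$ and let $K$ be the convex hull of the
vectors $(x_ix_j)_{0\le i<j\le k}$ for $x\in P^{-1}(1)$.  The
hypothesis says that $0\notin K$.  The point $c\in K$ nearest to the
origin has inner product at least $\|c\|^2>0$ with every point of $K$,
and so
\[
Q(x)=\sum_{0\le i<j\le k}c_{ij}x_ix_j
\]
is positive on $P^{-1}(1)$.  After perturbing and scaling $c$, we may
assume that it is rational, that $\sum|c_{ij}|\le1$, and that
$Q\ge2\gamma$ on $P^{-1}(1)$ for a rational $\gamma\in(0,1/2]$.  Note
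that $|Q|\le1$ and $E_Q=0$.  Let $\epsilon=\gamma^2/8$.

Given an instance $I$, write out $Q_I(y)$ with a new variable $y_0$ in
place of $x_0$.  The result is a quadratic form $F(y_0,y)$ with
$F(1,y)=Q_I(y)$.  It has no square terms, because no tuple repeats a
variable, and the absolute values of its coefficients sum to at most
$1$.  If $P_I(y^*)\ge1-\epsilon$ then
\[
F(1,y^*)\;\ge\;2\gamma(1-\epsilon)-\epsilon\;\ge\;2\gamma-2\epsilon
\;\ge\;\gamma .
\]
Lemma~\ref{lem:walk} finds a Boolean point with $F(y_0,y)\ge\epsilon$.
As $F$ is even, the assignment $y_0y$ has
$Q_I(y_0y)=F(y_0,y)\ge E_Q+\epsilon$.
\end{proof}

\section{Proof of UG-Hardness}\label{sec:hard}

The other direction follows from a gap result that handles all
objectives at once.

\begin{theorem}\label{thm:hard}
Assume the UGC, and let $P^{-1}(1)$ support a pairwise independent
distribution.  For every $\epsilon\in(0,1)$ it is NP-hard to
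distinguish between the following two kinds of instances $I$ of
Max-$P$.
\begin{description}
\item[Yes:] Some assignment $y$ has $P_I(y)\ge1-\epsilon$.
\item[No:] Every assignment $y$ and every
$Q:\{-1,1\}^k\rightarrow[-1,1]$ satisfy $|Q_I(y)-E_Q|\le\epsilon$.
\end{description}
\end{theorem}

\subsection{Background: Influences, Noise and Multilinear Extensions}

A function $g:\{-1,1\}^L\rightarrow[-1,1]$ has a Fourier expansion
$g=\sum_{A\subseteq[L]}\hat g(A)\chi_A$, where
$\chi_A(x)=\prod_{j\in A}x_j$, and $\sum_A\hat g(A)^2\le1$ by
Parseval's identity.  The \emph{influence} of coordinate $j$ is
$\Inf_j(g)=\sum_{A\ni j}\hat g(A)^2$.

For $0<\eta\le1/2$, let $Tg(x)$ be the expected value of $g$ after each
bit of $x$ is flipped independently with probability $\eta$.  The
operator $T$ multiplies $\hat g(A)$ by $(1-2\eta)^{|A|}$.  Since
$t(1-2\eta)^{2t}\le te^{-4\eta t}\le1/\eta$ for $t\ge0$, we have
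\begin{equation}\label{eq:total}
\sum_j\Inf_j(Tg)=\sum_A|A|(1-2\eta)^{2|A|}\hat g(A)^2\le\frac1\eta .
\end{equation}

We extend each $Q:\{-1,1\}^k\rightarrow[-1,1]$ multilinearly.  For
$a\in[-1,1]^k$, the value $Q(a)$ is then the expectation of $Q$ on
independent bits with means $a_1,\dots,a_k$.  In particular $Q(0)=E_Q$
and $|Q|\le1$ on $[-1,1]^k$.  A partial derivative $\partial_pQ$ is
half the difference of two values of $Q$, and by iterating we see that
all mixed partial derivatives are bounded by $1$ on $[-1,1]^k$.
Repeated derivatives in one variable vanish.  So if $a$ and $a+d$ are
in $[-1,1]^k$, Taylor's formula for $s\mapsto Q(a+sd)$ gives
\begin{equation}\label{eq:taylor}
\Big|Q(a+d)-Q(a)-\sum_p\partial_pQ(a)\,d_p
-\sum_{p<q}\partial_p\partial_qQ(a)\,d_pd_q\Big|
\le\sum_{p<q<r}|d_pd_qd_r| .
\end{equation}

\subsection{Functions of Pairwise Independent Rows}

Let $\mu$ be pairwise independent.  Let $X$ be a $k\times L$ matrix
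whose columns are independent samples from $\mu$, and denote its rows
by $X_1,\dots,X_k$.  Each row is uniform on $\{-1,1\}^L$, and any two
rows are independent.  The next lemma takes the place of the invariance
principle.

\begin{lemma}\label{lem:key}
For all $g_1,\dots,g_k:\{-1,1\}^L\rightarrow[-1,1]$ and
$Q:\{-1,1\}^k\rightarrow[-1,1]$,
\[
\big|\E\big[Q(g_1(X_1),\dots,g_k(X_k))\big]-Q(\E g_1,\dots,\E g_k)\big|
\le\sum_{1\le p<q<r\le k}\max_j\sqrt{\Inf_j(g_p)} .
\]
\end{lemma}

\begin{proof}
We reveal the columns one by one.  Put
\[
M_i^j=\sum_{A\subseteq[j]}\hat g_i(A)\chi_A(X_i),
\qquad
D_i^j=M_i^j-M_i^{j-1}=\sum_{A:\,\max A=j}\hat g_i(A)\chi_A(X_i).
\]
Here $M_i^j$ is the average of $g_i$ over its last $L-j$ coordinates,
so the vector $M^j=(M_1^j,\dots,M_k^j)$ lies in $[-1,1]^k$.  The
quantity to be bounded is $|\E Q(M^L)-Q(M^0)|$.  By Parseval's
identity,
\begin{equation}\label{eq:diffs}
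\|D_i^j\|_2^2\le\Inf_j(g_i)
\qquad\text{and}\qquad
\sum_j\|D_i^j\|_2^2\le1 .
\end{equation}

Apply \eqref{eq:taylor} with $a=M^{j-1}$ and $d=(D_1^j,\dots,D_k^j)$.
The first $j-1$ columns determine $a$, and $D_i^j$ is the entry
$X_{ij}$ times a function of these columns.  Column $j$ is a fresh
sample from $\mu$, so the terms of order one and two have expectation
zero.  For the terms of order three, note that $D_p^j$ and $D_q^j$ are
independent, being functions of two different rows.  Hence
\eqref{eq:three} applies, and
\[
\big|\E Q(M^j)-\E Q(M^{j-1})\big|
\le\sum_{p<q<r}\E|D_p^jD_q^jD_r^j|
\le\sum_{p<q<r}\|D_p^j\|_2\,\|D_q^j\|_2\,\|D_r^j\|_2 .
\]
Now sum over $j$.  By \eqref{eq:diffs}, the first factor is at most
$\max_j\sqrt{\Inf_j(g_p)}$, and the Cauchy--Schwarz inequality gives
$\sum_j\|D_q^j\|_2\|D_r^j\|_2\le1$.
\end{proof}

\subsection{The Reduction}

Fix a pairwise independent $\mu$ supported on $P^{-1}(1)$.  Such
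distributions form a polytope defined over the rationals, so we may
take $\mu$ to be rational.  Fix also a rational $\eta\in(0,1/2]$.

Suppose we are given a unique game with $L$ labels.  For every
$v\in V$, every $i\in[k]$ and every pair $\{x,-x\}$ in $\{-1,1\}^L$ we
create a variable, and name its two literals $f_{v,i}(x)$ and
$f_{v,i}(-x)$.  An assignment is thus a family of odd functions
$f_{v,i}:\{-1,1\}^L\rightarrow\{-1,1\}$.  For a permutation $\pi$ of
$[L]$, let $\pi x$ be the string with $(\pi x)_{\pi(j)}=x_j$.  A random
tuple is generated as follows.
\begin{enumerate}
\item Let $u\in U$ be the endpoint of a random edge.  Conditioned on
$u$, draw $k$ independent edges $e_i=(u,v_i)$.
\item Draw the matrix $X$, and flip each of its entries independently
with probability $\eta$ to get $X'$.
\item Output
$\big(f_{v_1,1}(\pi_{e_1}X'_1),\dots,f_{v_k,k}(\pi_{e_k}X'_k)\big)$.
\end{enumerate}
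The $k$ variables are distinct, as they have different indices $i$.
Let $J$ be this distribution on tuples, and define $P_J$ and $Q_J$ as
expectations under $J$.

\begin{lemma}[Completeness]\label{lem:complete}
If the game has value at least $1-\delta$, then some assignment $f$ has
$P_J(f)\ge1-k\delta-k\eta$.
\end{lemma}

\begin{proof}
Take an optimal labeling $\ell$ and set $f_{v,i}(x)=x_{\ell(v)}$.  Each
$e_i$ is distributed as a random edge.  So, except with probability
$k\delta+k\eta$, all the $e_i$ are satisfied and no entry of column
$\ell(u)$ is flipped.  In that case the tuple evaluates to column
$\ell(u)$ of $X$, which $P$ accepts.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If the game has value at most $\delta$, then
$|Q_J(f)-E_Q|\le\binom k3\sqrt{\delta/\eta}$ for every assignment $f$
and every $Q:\{-1,1\}^k\rightarrow[-1,1]$.
\end{lemma}

\begin{proof}
Define $g_{u,i}(x)=\E_{e}[(Tf_{v,i})(\pi_ex)]$, where $e=(u,v)$ is a
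random edge conditioned on $u$.  This function is odd, so its mean is
zero.  Given $u$ and $X$, the $k$ bits of the tuple are independent
with means $g_{u,i}(X_i)$.  Therefore
$Q_J(f)=\E_{u,X}[Q(g_{u,1}(X_1),\dots,g_{u,k}(X_k))]$, and
Lemma~\ref{lem:key} together with Jensen's inequality gives
\[
|Q_J(f)-E_Q|\le\sum_{p<q<r}\Big(\E_u\max_j\Inf_j(g_{u,p})\Big)^{1/2}.
\]
It is enough to show that $\E_u\max_j\Inf_j(g_{u,p})\le\delta/\eta$ for
each $p$.

We have $\hat g_{u,p}(A)=\E_e[\widehat{Tf_{v,p}}(\pi_e(A))]$, so by
convexity of the square
\[
\Inf_j(g_{u,p})\le\E_e\big[\Inf_{\pi_e(j)}(Tf_{v,p})\big].
\]
Give each $u$ a label $\ell(u)$ that maximizes $\Inf_j(g_{u,p})$.  Give
each $v$ a random label, equal to $j$ with probability at least
$\eta\Inf_j(Tf_{v,p})$; this is possible by \eqref{eq:total}.  A random
edge is then satisfied with probability at least
\[
\eta\,\E_u\E_e\big[\Inf_{\pi_e(\ell(u))}(Tf_{v,p})\big]
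\;\ge\;\eta\,\E_u\max_j\Inf_j(g_{u,p}),
\]
and this probability cannot exceed $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take a rational $\eta\le\epsilon/(3k^3)$, put $\delta=\eta^3$, and let
$L$ be given by the UGC.  Since $k$ and $L$ are constants, we can
compute in polynomial time the tuples in the support of $J$, say $m$ of
them, and their probabilities.  Form $I$ by listing a tuple of
probability $w$ exactly $\lceil wm/\eta\rceil$ times.  The list has
length at most $(1+\eta)m/\eta$, so this tuple has frequency at least
$(1-\eta)w$.  Thus a random tuple of $I$ is within statistical distance
$\eta$ of $J$.

By Lemma~\ref{lem:complete}, a game of value at least $1-\delta$ gives
an assignment with $P_I\ge1-k\eta^3-k\eta-\eta\ge1-\epsilon$.  By
Lemma~\ref{lem:sound}, a game of value at most $\delta$ gives
$|Q_I-E_Q|\le\binom k3\eta+2\eta\le\epsilon$ for all assignments and
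all $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ``only if'' direction is Theorem~\ref{thm:useful}.  For the
converse, suppose that $P^{-1}(1)$ supports a pairwise independent
distribution and that $P$ is useful for $Q$ with parameter $\epsilon$.
By scaling $Q$ and decreasing $\epsilon$ we may assume that $|Q|\le1$
and $\epsilon<1$.  Run the algorithm, for its polynomial time bound, on
the instances of Theorem~\ref{thm:hard} with parameter $\epsilon/2$.
On a Yes instance it returns $y$ with $Q_I(y)\ge E_Q+\epsilon$, whereas
on a No instance every $y$ has $Q_I(y)\le E_Q+\epsilon/2$.  A fixed
rational approximation of $Q$ suffices to tell these outcomes apart, so
$\mathrm{P}=\mathrm{NP}$.
\end{proof}

\section{Concluding Remarks}

The No instances of Theorem~\ref{thm:hard} defeat all bounded
objectives simultaneously.  The proof therefore also covers the
adaptive version of uselessness in \cite{AH12}, where the algorithm may
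choose $Q$ after seeing the instance.  The bounds are explicit as well:
to get error $\epsilon$ it is enough to start from a unique game with
$\delta$ of order $\epsilon^3/k^9$.

Austrin and H{\aa}stad prove a companion characterization for instances
without negations, which we have not treated.  The distributions that
arise there may have positively correlated coordinates, and then the
equality in \eqref{eq:three} is no longer available.  We do not know if
hypercontractivity can be avoided in that case.

\end{document}
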